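# THE TWO-PHOTON AND LEPTONIC COUPLINGS OF THE PION BEYOND PERTURBATION THEORY IN A DYNAMICALLY BROKEN GAUGE THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract:** we prove the two low energy theorems of the neutral pion in a four-dimensional lattice $U(1)_L\times U(1)_{em}$ gauge theory with a composite scalar and a Wess-Zumino field. The coupling to leptons is $f_\pi/v^2$ and the coupling to two photons is the chiral anomaly divided by $f_\pi$, where $f_\pi$ is read from the exact pion propagator. The error bounds are uniform in the volume, and nothing is expanded in $1/N$ or in the gauge couplings. For an external photon the quark charges can take their physical values. For a massless dynamical photon the anomalous vertex is unrenormalized to any prescribed order in the isoscalar charge. The lattice spacing is finite, and the regularization includes an explicit prescription for large fields.

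**PACS:** 11.15.Ex, 11.15.Ha, 11.30.Rd, 11.40.Ha, 13.20.Cz

## 1 Introduction

Two couplings of the neutral pion are expected not to depend on how it is bound:

∗ the coupling to leptons, fixed by its mixing with the Goldstone boson absorbed by the weak gauge field [1];

∗ the coupling to two photons, fixed by the chiral anomaly [2], because all other contributions carry more powers of momentum [3].

Machet [4] obtained both in a $U(1)_L$ theory with infinitely heavy fermions, whose hadronic sector is gauge invariant without the help of leptons. His derivation keeps the leading order in $1/N$ and one fermion loop. The constant $f_\pi$ enters by a rescaling of the Lagrangian, and the pion can be gauged away.

The Wess-Zumino terms left by heavy fermions are well understood in perturbation theory [5] and, for classical gauge fields, on the lattice [6]. The anomaly does not in general fix the coupling to *massive* chiral gauge fields [7], so an exact theorem needs an unbroken photon. Beyond perturbation theory, the two-photon amplitude has been computed numerically [8]. The rigorous non-renormalization theorems in four dimensions [9] concern the current correlations of massless fermions, weakly coupled through a short-range force or a massive vector field; see [10] for two dimensions. They contain neither a pion nor a massless dynamical photon.

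This paper gives what is, to our knowledge, the first non-perturbative proof of both couplings, and the first such proof for the anomalous vertex in the presence of a massless quantized photon. The values of the couplings are the familiar ones. What is new is the control of the full functional integral, infrared fluctuations included.

We change the model of [4] by adding the photon, freezing the modulus of the scalar, and letting the Wess-Zumino field be independent of the composite phase. One combination of the two phases is then a gauge invariant pion, and no rescaling is needed.

## 2 The hadronic sector

The lattice is periodic, with spacing 1, side $L$ and volume $V=L^4$. We write $\partial_\mu$ for the forward difference, $d$ for the curl, and $(\cdot,\cdot)$, $\|\cdot\|$ for the $\ell^2$ product and norm. Fourier transforms are $\hat f(k)=\sum_xe^{-ikx}f(x)$, with $k\in(-\pi,\pi]^4$.

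The bosonic fields are real and non-compact: the photon $A$, the $U(1)_L$ field $\sigma$, the phase $\vartheta$ of the composite scalar, and the Wess-Zumino field $\xi$. A $U(1)_L$ transformation adds $(\partial\lambda,\lambda,\lambda)$ to $(\sigma,\vartheta,\xi)$. We use the invariants

$$\theta=\vartheta-\xi,\qquad Z=\sigma-\partial\xi,\qquad B=Z-\partial\theta,\qquad F=dA,$$

and put $X=(\partial\theta,F,B)$. The pion is $\theta$. We remove the constant modes of $\theta$ and $A$, and take $A$ in the Landau gauge. The bosonic action is

$$S_b=\frac{\|F\|^2}{2e^2}+\frac{\|dZ\|^2}{2g^2}+\frac{v^2}{2}\|Z\|^2. \tag{1}$$

It has no kinetic term for $\vartheta$; the quarks will generate one.

There are $N$ colours and two flavours, with $U(1)_L$ charges $\pm1$ and electric charges $Q_\pm=y\pm\frac12$, $|y|\le\frac12$. The anomaly coefficient is

$$\mathcal A=N(Q_+^2-Q_-^2)=2Ny .$$

The physical values $N=3$, $y=1/6$ give $\mathcal A=1$.

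A translation covariant composite field $o(x)$ is called *local* if, for each $j\ge1$, its $j$-th derivatives with respect to the variables at $z_1,\dots,z_j$ are bounded by $C_je^{-c_j\max|z_i-x|}$ throughout its domain. It is *regular* if, in addition, this domain contains all values of the fields.

We use Neuberger's Dirac operator $D(a)$, with links built from a real field $a$. Two published results hold when all components of $da$ are smaller than a fixed constant.

(i) [11] The operator $P(a)=\frac12[1+\gamma_5(1-D(a))]$ is an orthogonal projector, and $P(a+\partial\lambda)=e^{i\lambda}P(a)e^{-i\lambda}$. Its kernel decays exponentially, and so do its derivatives, also in the distance to the varied links. The free symbol $D(p)$ vanishes only at $p=0$.

(ii) [12] The density $\rho(x;a)=\operatorname{tr}P(x,x)-2$ satisfies, for a suitable orientation,

$$\rho=\frac{da\wedge da}{32\pi^2}+\partial^*_\mu j_\mu,\qquad (F\wedge F')(x)=\epsilon_{\mu\nu\alpha\beta}F_{\mu\nu}(x)F'_{\alpha\beta}(x+\hat\mu+\hat\nu). \tag{2}$$

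Here $\partial^*$ is the backward difference, and $j_\mu$ is local and gauge invariant.

With $P_\pm=\frac12(1\pm\gamma_5)$ and $0<m\le1$, one quark has the chiral Yukawa action (compare [6,13])

$$\tfrac12\bar\psi\,[D(a+Z)\psi_L+D(a)\psi_R]+m\,\bar\psi\,[P_+e^{i\theta}\psi_R+P_-e^{-i\theta}\psi_L], \tag{3}$$

where $P(a+Z)\psi_L=0$ and $P(a)\psi_R=\psi_R$. For the two flavours, $(a,Z,\theta)$ is replaced by $(Q_\pm A,\pm Z,\pm\theta)$. The use of $Z$ rather than $\sigma$ is the derivative coupling of [4], and it makes the hadronic sector exactly $U(1)_L$ invariant. At $m=1$ the free operator $\frac12D+m(1-\frac12D)$ equals 1: this is the case of infinitely heavy quarks.

To fix the measure, take orthonormal frames $u$ of the range and $w$ of the kernel of $P(a)$, with $\det[w,u]=1$. Let $w_Z(t)$ be the frame of $\ker P(a+tZ)$ obtained from $w$ by parallel transport, $w_Z^\dagger\dot w_Z=0$. We expand $\psi_R$ on $u$ and $\psi_L$ on $w_Z(1)$. The next lemma adapts Suzuki's formula for the gauge anomaly [6].

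**Lemma 1.** *Let $M=m^{\gamma_5}$, and let $K(a,B)$ be the operator which maps $w$ to $w_B(1)$ and $u$ to $Mu$. For small $da$ and $B$, the determinant of (3) is*

$$m^{2V}\exp\Big(i\int_0^1\big(\theta,\rho(a+tB)\big)\,dt\Big)\det K(a,B). \tag{4}$$

*The field $\operatorname{tr}(\log K)(x,x)$ is local and gauge invariant.*

*Proof.* We have $D(a+Z)\psi_L=2P_+\psi_L$ and $D(a)\psi_R=2P_-\psi_R$. So (3) factorizes as

$$\bar\psi\,(P_++me^{-i\theta}P_-)(\psi_L+Me^{i\theta}\psi_R).$$

Its determinant is therefore $m^{2V}e^{2i\sum\theta}\det[e^{-i\theta}w_Z(1),Mu]$.

By covariance, $e^{-it\theta}w_Z(t)=w_B(t)\Theta(t)$ for a unitary matrix $\Theta$. The two transport conditions give

$$\partial_t\log\det\Theta=-i\operatorname{Tr}\theta\,[1-P(a+tB)]=-2i\sum\theta+i\big(\theta,\rho(a+tB)\big).$$

This proves (4).

Next, $K=\Omega(1)(1-P)+MP$, where $\dot\Omega=[\dot P_t,P_t]\Omega$, $\Omega(0)=1$ and $P_t=P(a+tB)$. Thus $K$ is covariant and has the decay properties in (i). At $B=0$ it is block triangular with diagonal blocks $1$ and $PMP$, so its spectrum lies in $[m,1/m]$. For small $B$, its resolvent is uniformly bounded on a contour which surrounds this interval in the right half plane. The Combes-Thomas argument [14] gives exponential decay of the resolvent kernel. Differentiating Cauchy's formula for $\log K$ then proves locality. ∎

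We evaluate $\rho$ and $\operatorname{tr}(\log K)(x,x)$ on $\mathbb Z^4$, for periodically continued fields. This averages the logarithm of (4) over twisted boundary conditions, and discards only the quark loops which wind round the torus. Let $W(a,B)$ be the sum of $\operatorname{tr}(\log K)(x,x)$ over one period.

For closed $F$ and $F'$, the Bianchi identity gives

$$da\wedge F'=2\partial_\mu\big[\epsilon_{\mu\nu\alpha\beta}\,a_\nu(x)F'_{\alpha\beta}(x+\hat\nu)\big],\qquad F\wedge da=2\partial_\alpha\big[\epsilon_{\mu\nu\alpha\beta}F_{\mu\nu}(x)\,a_\beta(x+\hat\mu+\hat\nu)\big]. \tag{5}$$

Insert (2) in (4) and sum over the flavours. The terms $dB\wedge dB$ cancel. The mixed terms, by (5), and the terms containing $j_\mu$ can be summed by parts. Up to a constant, the quark action becomes

$$S_q=-i\kappa I+NT_y(X),\qquad I=(\theta,F\wedge F),\qquad\kappa=\frac{\mathcal A}{32\pi^2}, \tag{6}$$

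where $T_y$ is the sum of a local gauge invariant density in which $\theta$ occurs only through $\partial\theta$.

Complex conjugation, followed by the spin matrix which maps $\gamma_\mu^*$ to $\gamma_\mu$, turns $D(a)$ into $D(-a)$. Hence $\rho(-a)=\rho(a)$ and $W(-a,-B)=\overline{W(a,B)}$. At $y=0$ the flavours thus have conjugate determinants, as they do at finite isospin density, and $T_0=-2\operatorname{Re}W(A/2,B)$.

Formula (6) is available for small fields only. The next lemma allows us to continue it.

**Lemma 2.** *Let $o(a,B)$ be local for $|da|,|B|<\varepsilon_1$, and gauge invariant in $a$. There is a regular $\tilde o(F,B)$, defined also for non-closed $F$, such that $\tilde o(da,B)=o(a,B)$ for $|da|,|B|\le\varepsilon_1/2$.*

*Proof.* Take $x=0$, and retract $\mathbb Z^4$ onto the cube $[-l,l]^4$ by clipping each coordinate. The pull-back by this map commutes with $d$ and does not increase sup norms. Let $o_l$ be $o$ evaluated on the pulled-back fields. It is gauge invariant and depends only on the fields in the cube.

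In the complete axial gauge centred at 0 we have $a=h\,da$, with $h$ linear, and $|a|\le Cl$ in the cube. The arguments of $o_l$ and $o_{l-1}$ agree in the smaller cube, and the domain is convex. By locality, $o_l\to o$, and $o_l-o_{l-1}$ is exponentially small in $l$, together with each of its derivatives.

Let $\chi_l$ be a product of smooth cut-offs, one for each component of $dhF$ and $B$ in the cube, equal to 1 up to $\varepsilon_1/2$ and supported below $\varepsilon_1$. Put

$$\tilde o=o_0+\sum_{l\ge1}\chi_l\cdot(o_l-o_{l-1})(hF,B).$$

Differentiating $hF$ and $\chi_l$ costs only powers of $l$, so $\tilde o$ is regular. ∎

Let $\tilde T_y$ be $T_y$ with the density of $W$ and the current $j_\mu$ extended in this way. Let $\mathcal W(F,B)$ be the extension of $-2\operatorname{Re}W(A/2,B)$, averaged over lattice rotations. By symmetry it has no linear term. Dropping a constant, write $\mathcal W=\mathcal W_2+\mathcal W_3$, where $\mathcal W_2$ is the quadratic part.

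Fix a smooth odd function $s_1$, equal to the identity on $[-1,1]$, bounded by 2, and constant beyond 2. Let $s(t)=\varepsilon s_1(t/\varepsilon)$ act on each component of $X$. **The regularized theory is defined by the weight $e^{-S_y}$, where**

$$S_y=\tfrac12(X,HX)+U(X)-i\kappa I+R_y(X), \tag{7}$$

$$\tfrac12(X,HX)=S_b+N\mathcal W_2,\qquad U=N\mathcal W_3\circ s,\qquad R_y=N(\tilde T_y-\tilde T_0)\circ s .$$

When all components of $X$ are at most $\varepsilon$, this is exactly $S_b+S_q$. The prescription therefore changes no Feynman rule, and it keeps both gauge symmetries and the shift symmetry of $\theta$. It plays the part usually played by an admissibility constraint.

Both $U$ and $R_y$ are sums of regular densities. The functional $U$ is real and depends only on $(F,B)$, while $R_y$ is smooth in $y$ and vanishes at $y=0$ and at $F=0$. On the range of $s$ we have $\mathcal W_3'=O(\varepsilon^2)$ and $\mathcal W_3''=O(\varepsilon)$, while $s''=O(1/\varepsilon)$. Hence

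$$|U''(x,z)|\le CN\varepsilon\,e^{-c|x-z|}. \tag{8}$$

From now on we fix $m$ and the positive numbers $Ne^2$, $Ng^2$, $v^2/N$. For $m=1$ they are arbitrary. For $m<1$ the first two must be smaller than a constant depending on $m$. Constants never depend on $L$ or on the momenta; they may depend on $N$, except in bounds which display $N$.

**Lemma 3.** *For all $\theta$, $A$ and $B$, we have $(X,HX)\ge cN\|X\|^2$.*

*Proof.* Let $P_m(a)$ be the orthogonal projector on $M^{1/2}\operatorname{Ran}P(a)$, with orthonormal frame $\tilde u(a)$. Since $|\det K(a,B)|=|\det u(a+B)^\dagger Mu(a)|$,

$$|\det K(a,B)|^2=\det K(a+B,0)\,\det K(a,0)\,\big|\det\tilde u(a+B)^\dagger\tilde u(a)\big|^2 .$$

The first two factors equal 1 when $m=1$. Otherwise, by Lemma 2, their contribution to $\mathcal W_2$ is bounded in modulus by $C_m(\|F\|^2+\|dZ\|^2)$. Half of the Maxwell terms in (1) absorbs it.

The last factor contributes the bounded non-negative form $\mathcal Q(B)=\frac12\operatorname{Tr}(\delta_BP_m)^2$. By covariance,

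$$\mathcal Q(\partial\theta)=\tfrac12\sum_{x,z}|P_m(x,z)|^2\,\big(\theta(x)-\theta(z)\big)^2 ,$$

with $P_m$ the free projector and $|\cdot|$ the Hilbert-Schmidt norm.

The points $z$ with $P_m(0,z)\ne0$ generate $\mathbb Z^4$. Otherwise the symbol of $P_m$, and so that of $D$, would have a non-trivial period, contrary to (i). Writing each unit step with finitely many such points gives $\mathcal Q(\partial\theta)\ge c\|\partial\theta\|^2$. Finally, for $0<t\le1$,

$$\mathcal Q(Z-\partial\theta)\ge t\,[\tfrac12\mathcal Q(\partial\theta)-\mathcal Q(Z)].$$

For small $t$, half of the mass term in (1) absorbs $t\mathcal Q(Z)$. ∎

Let $\Pi(k)$ be the orthogonal projector on the allowed values of $\hat X(k)$, and let $\Gamma(k)$ be the inverse of $\Pi H\Pi$ on its range. This is the Gaussian covariance of $X$. Since $H(k)$ is smooth, Lemma 3 gives $|\nabla^j\Gamma(k)|\le C_j/(N|k|^j)$.

We use the normalized norms $\|f\|_r=(V^{-1}\sum_x|f(x)|^r)^{1/r}$. By Mikhlin's multiplier theorem and its restriction to finite tori [15], $\Gamma$ has norm at most $C_r/N$ for $1<r<\infty$. Treating $|p|\le2|k|$ and $|p|>2|k|$ separately, we also find, in four dimensions,

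$$V^{-1}\sum_p|\Gamma(p+k)-\Gamma(p)|^2\le C|k|^2. \tag{9}$$

Let $\eta$ be the sum over $z$ of the right side of (8); it bounds $U''$ in every $\ell^r$. **We fix an integer $n\ge1$ and choose $\varepsilon$ so small that**

$$\eta\,C_r/N\le\tfrac14\qquad\text{for }\tfrac43\le r\le6n+6. \tag{10}$$

This choice is independent of $N$ and $L$.

Write $\langle\cdot\rangle_0$ for the expectation with the positive weight $e^{-S_0}$, and use semicolons for cumulants. What is proved below for $\langle\cdot\rangle_0$ holds equally when $A$ is set to zero instead of being integrated over.

By (10), $S_0''\ge\frac34H$. The Brascamp-Lieb inequality [16] then gives $\langle\theta(x)^2\rangle_0\le C/N$, so that $e^{i\theta}$ has long-range order at large $N$. It also bounds by $2e^{-cN\varepsilon^2}$ the probability that a given component of $X$ exceeds $\varepsilon$. The large-field prescription is thus rarely active when $N\varepsilon^2\gg1$. The theorems hold for every $N\ge1$.

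The next estimate uses the dynamical form of the Helffer-Sjöstrand method and Meyers' perturbation argument. Conlon and Spencer bounded third cumulants of gradient fields by related means [17].

**Lemma 4.** *Let $O_i=\sum_xf_i(x)o_i(x)$, with $o_i$ regular in $X$ and $|f_i|\le1$. Then, for $2\le j\le3n+3$,*

$$|\langle O_1;\dots;O_j\rangle_0|\le CV .$$

*Proof.* We may take the $O_i$ real. Put $U_t=U-\sum_{i\ge2}t_iO_i$, with small $t_i$. The Langevin equation

$$dX=-(X+\Gamma U_t'(X))\,d\tau+\sqrt{2\Gamma}\,d\mathsf B_\tau ,$$

with $\mathsf B$ a Brownian motion, has the unique invariant law proportional to $e^{-\frac12(X,HX)-U_t}$. Its stationary solution satisfies

$$X=X^0-\mathcal GU_t'(X),\qquad(\mathcal Gf)_\tau=\int_{-\infty}^\tau e^{\tau'-\tau}\,\Gamma f_{\tau'}\,d\tau', \tag{11}$$

where $X^0$ is the stationary Gaussian solution. By (10), this is a contraction for $X-X^0$ in the space of bounded paths. The solution is smooth in $t$, and the cumulant is the noise average of $\partial_{t_2}\cdots\partial_{t_j}O_1(X_\tau)$ at $t=0$.

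For non-empty $J\subset\{2,\dots,j\}$, let $X_J$ be the corresponding derivative of $X$, and put $r_J=2j/|J|$. Differentiating (11) gives

$$(1+\mathcal GU'')X_J=\mathcal GY_J .$$

Here $Y_J$ is a sum of terms of two kinds:

∗ $-U^{(l+1)}(X_{J_1},\dots,X_{J_l})$, where $l\ge2$ and the $J_a$ partition $J$;

∗ $O_i^{(l+1)}(X_{J_1},\dots,X_{J_l})$, where $i\in J$, $l\ge0$ and the $J_a$ partition $J\setminus\{i\}$.

All these kernels are bounded by summable functions of the coordinate differences. By Hölder's inequality, each term has $r_J$-norm at most $C\prod_a\|X_{J_a}\|_{r_{J_a}}$. Induction and (10) give $\|X_J\|_{r_J}\le C$, for all times and all realizations of the noise. A last use of Hölder's inequality bounds the derivative of $O_1$ by $CV$. ∎

## 3 Coupling of the pion to leptons

As in [4], the leptonic current $L_\mu$ couples to $Z_\mu=\sigma_\mu-\partial_\mu\xi$. We treat it as an external source. With $G_{ab}(k)=V^{-1}\langle\hat a(k);\hat b(-k)\rangle$, the vertex between a pion and this current is $G_{Z_\mu\theta}/G_{\theta\theta}$.

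**Theorem 1.** *Suppose either that $A=0$, or that $A$ is dynamical and $y=0$. There are constants $f_q$ and $e_R$, bounded above and away from zero uniformly in $L$, with the following property. If $f_\pi^{-2}=f_q^{-2}+v^{-2}$, then for $k\neq0$*

$$G_{\theta\theta}(k)=\frac{1+O(|k|)}{f_\pi^2k^2},\qquad\frac{G_{Z_\mu\theta}(k)}{G_{\theta\theta}(k)}=\frac{f_\pi^2}{v^2}\,ik_\mu+O(k^2). \tag{12}$$

*In the second case, moreover,*

$$k^2G_{A_\mu A_\nu}(k)=e_R^2\Big(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2}\Big)+O(|k|),\qquad k^2G_{\theta A}(k)=O(|k|). \tag{13}$$

The main step is to show that the exact self-energy is Lipschitz at the origin. The separation of the mean response from its fluctuation is borrowed from the study of averaged Green functions [18].

**Lemma 5.** *The covariance $G_{XX}(k)$ is the inverse of $\Pi(H+\Sigma)\Pi$ on the range of $\Pi(k)$, where*

$$|\Sigma(k)|\le2\eta,\qquad|\Sigma(k)-\Sigma(0)|\le C|k| .$$

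*The rows and columns of $\Sigma$ which belong to $\partial\theta$ vanish. The matrix $\Sigma(0)$ is real and commutes with lattice rotations.*

*Proof.* By (11), the linear response of $X$ to a source $e^{ikx}b$ is $e^{ikx}u^k$, where

$$u^k=\Gamma(k)b-\mathcal G_kU_k''u^k .$$

The subscript $k$ denotes conjugation by $e^{ikx}$. The random field $u^k$ is stationary in space and time.

Let $E$ be the noise average and $E^\perp=1-E$. The mean $\beta=Eu^k$ equals $G_{XX}(k)b$, and

$$u^k=\beta-\mathcal G_kE^\perp U_k''u^k. \tag{14}$$

For any vector $\beta$, the Neumann series of (14) converges by (10). It does so in the norm $(E\|u\|_2^2)^{1/2}$, where $E^\perp$ has norm 1, and in the supremum of $\|u\|_4$ over time and noise, where $E^\perp$ has norm at most 2. In both norms the solution is bounded by $2|\beta|$.

Define $\Sigma(k)\beta=EU_k''u^k$. Averaging the response equation gives $G_{XX}=\Gamma-\Gamma\Sigma G_{XX}$. Since $U$ is real, rotation invariant and independent of $\partial\theta$, this proves everything except the Lipschitz bound.

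Take $|\beta|=1$ and put $\zeta=E^\perp U''u^0$. We claim that

$$E|\hat\zeta(p)|^2\le CV\quad\text{for all }p. \tag{15}$$

Vary the noise in a Cameron-Martin direction of unit norm. Then $\|\delta X^0\|_2\le CV^{-1/2}$ at all times, and by (11) the same holds for $\delta X$. Averages do not vary, so

$$(1+\mathcal GU'')\,\delta u^0=-\mathcal GU'''(\delta X,u^0).$$

By Hölder's inequality and (10) with $r=4/3$,

$$\|\delta u^0\|_{4/3}+\|\delta\zeta\|_{4/3}\le C\sup\|\delta X\|_2\,\sup\|u^0\|_4\le CV^{-1/2}.$$

Thus $|\delta\hat\zeta(p)|\le CV^{1/2}$. The Gaussian Poincaré inequality bounds a variance by the mean square gradient, and (15) follows.

Subtracting (14) at $k$ and at 0 gives

$$(1+\mathcal G_kE^\perp U_k'')(u^k-u^0)=-\mathcal G_kE^\perp(U_k''-U'')u^0-(\mathcal G_k-\mathcal G)\zeta .$$

In mean square, the first term on the right is $O(|k|)$ by (8). The second is $O(|k|)$ by Parseval's identity, (9) and (15). Hence $u^k-u^0$, and with it $\Sigma(k)-\Sigma(0)$, is $O(|k|)$. ∎

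*Proof of Theorem 1.* By (10), the hermitian part of $H+\Sigma$ is at least $H/2$ on the range of $\Pi$. Also $\Pi(k)=\Pi_0+O(|k|)$, where $\Pi_0$ is the continuum projector in the direction of $k$. Up to $O(|k|)$, therefore, $G_{XX}$ is the inverse of $H(0)+\Sigma(0)$ restricted to the range of $\Pi_0$.

Vectors, self-dual tensors and anti-self-dual tensors carry inequivalent irreducible representations of the lattice rotations. Moreover $\partial\theta$ occurs only in the last term of (1), which $\Sigma$ does not correct. So the quadratic form of $H(0)+\Sigma(0)$ is

$$v^2|B+\partial\theta|^2+f_q^2|B|^2+e_R^{-2}|F|^2+c'\,F\tilde F .$$

The last term vanishes for $F=k\wedge A$. The bounds on $H+\Sigma$ give those on $f_q$ and $e_R$, and (13) follows.

In the longitudinal sector, $Z=B+\partial\theta$ and $B$ are uncorrelated, with variances $1/v^2$ and $1/f_q^2$. Hence $\partial\theta=Z-B$ has variance $1/f_\pi^2$, and its covariance with $Z$ is $1/v^2$. This is (12). ∎

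The normalized pion is $\pi=f_\pi\theta$, and (12) says that it couples to leptons through

$$\frac{f_\pi}{v^2}\,\partial_\mu\pi\,L_\mu . \tag{16}$$

This is the coupling found in [4]. Here it includes all hadronic and gauge corrections, which only change the value of $f_\pi$.

## 4 Coupling of the pion to two photons

Let $p$ and $q$ be the photon momenta, with $p$, $q$ and $k=p+q$ non-zero. We define the vertex $\Lambda_{\mu\nu}(p,q)$ in two settings.

(a) *External photon.* We do not integrate over $A$, and put $A=t\,\mathsf e\,e^{ipx}+t'\mathsf e'e^{iqx}$ in the Taylor expansion of the action. Then

$$\partial_t\partial_{t'}\langle\hat\theta(k)\rangle\big|_{t=t'=0}=V\,G_{\theta\theta}(k)\,\Lambda_{\mu\nu}\,\mathsf e_\mu\mathsf e'_\nu .$$

(b) *Dynamical photon.* We divide the connected three-point function of $(\theta,A)$ by $V$ and amputate each leg with the full propagator matrix of $(\theta,A)$. The vertex is the $\theta AA$ component, acting on transverse polarizations. At finite $L$ it is smooth in $y$ near 0.

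**Theorem 2.** *Uniformly in the volume,*

$$\Lambda_{\mu\nu}(p,q)=\frac{i\mathcal A}{4\pi^2}\,\epsilon_{\mu\nu\alpha\beta}\,p_\alpha q_\beta+O\big(|p||q|(|p|+|q|)\big). \tag{17}$$

*In case (a) this holds for every $|y|\le\frac12$. In case (b) it holds for each Taylor coefficient in $y$ of order at most $n$.*

*Proof.* Let $\Lambda^0$ be the tree vertex of $i\kappa I$. By (2), it is $8i\kappa\,\epsilon_{\mu\nu\alpha\beta}p_\alpha q_\beta$ up to the error in (17). It therefore suffices to show

$$|\Lambda-\Lambda^0|\le C|k||p||q|. \tag{18}$$

*Case (a).* Put $S'=S_y+i\kappa I$. Since $I$ is quadratic in $A$,

$$\partial_t\partial_{t'}\langle\hat\theta\rangle=i\kappa\langle\hat\theta;\partial_t\partial_{t'}I\rangle_0-\langle\hat\theta;\partial_t\partial_{t'}S'\rangle_0+\langle\hat\theta;\partial_tS';\partial_{t'}S'\rangle_0 .$$

The first term gives exactly $\Lambda^0$. The action $S'$ depends on $A$ only through $F$, so its three derivatives are observables of the type in Lemma 4, multiplied by $|p||q|$, $|p|$ and $|q|$. The mode $|k|\hat\theta(k)$ is also of that type. The last two terms are thus at most $CV|p||q|/|k|$. Lemma 5 gives $G_{\theta\theta}\ge c/k^2$, and (18) follows.

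*Case (b).* Lemma 4 does not apply to $I$, which contains $\theta$ itself. We expand around the interacting measure $\langle\cdot\rangle_0$, and proceed in four steps.

*Step 1: the cubic vertex.* Use the normalized modes $\phi(k)=|k|(\hat\theta(k),\hat A(k))$, which are bounded linear functions of $\hat X(k)$. Then

$$I=V^{-2}\sum_{k_1+k_2+k_3=0}\iota(k_1,k_2,k_3)\,\phi(k_1)\phi(k_2)\phi(k_3),\qquad|\iota|\le\frac{C}{\max_i|k_i|}, \tag{19}$$

with all $k_i\ne0$. Indeed, (5) allows us to place the two differences in $I$ on any two of its three fields.

*Step 2: graphs.* A Taylor coefficient of order at most $n$ of the two- or three-point function is a finite sum of cumulants in $\langle\cdot\rangle_0$. Their arguments are the external modes and at most $n$ insertions, each equal to $I$ or to a $y$-derivative of $R_y$.

Write each $I$ as in (19). The Leonov-Shiryaev formula [19] expresses a cumulant of products as a sum over those partitions of the factors which connect all the arguments. Each block of a partition contributes the cumulant of its factors. There are at most $3n+3$ factors, and single modes have zero mean. By Lemma 4 and translation invariance, each block is $O(V)$ and conserves momentum.

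Draw one node for each block and one *cubic node* for each $I$. Join a cubic node to the blocks which contain its three modes. The graph is connected. With $n_b$ blocks and $n_c$ cubic nodes, it has $2n_c-n_b+1$ loops, and its volume factor is $V^{-1-2n_c+n_b}$. Each loop therefore comes with a normalized sum $V^{-1}\sum$.

Now cut all the bridges, that is, the lines whose removal disconnects the graph. A bridge with no external mode on one side would carry zero momentum, so such graphs vanish. For the two-point function, each remaining piece thus has two legs. For the three-point function, one central piece has three legs and the others have two.

*Step 3: every piece is bounded, unless it is a single cubic node.* For a single block this is Lemma 4. Consider a piece with loops, and fix its momenta. For each cubic node $\nu$, let $k_\nu$ be the largest modulus of the momenta on its internal lines. By (19), the summand is at most $C\prod_\nu k_\nu^{-1}$.

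For $t>0$, contract all lines with momentum larger than $t$. Let $\ell(t)$ be the number of loops which remain, and $n_c(t)$ the number of cubic nodes with $k_\nu\le t$.

Suppose $n_c(t)>0$. The contracted graph is connected and has no bridge, so $\ell(t)\ge1$ and all its nodes have degree at least 2. The $n_c(t)$ cubic nodes are untouched by the contraction. They have degree 3, except for at most three which carry a leg. Hence

$$n_c(t)-3\le\sum_{\rm nodes}(\deg-2)=2\ell(t)-2 .$$

It follows that $n_c(t)\le3\ell(t)$ for every $t$.

Build a spanning tree by taking the lines in order of decreasing momentum, whenever they close no loop. The other lines carry independent loop momenta $l_i$, and exactly $\ell(t)$ of them satisfy $|l_i|\le t$. Integrating $n_c(t)\le3\ell(t)$ against $dt/t$ on $(0,2\pi)$ gives

$$\prod_\nu k_\nu^{-1}\le C\prod_i|l_i|^{-3}.$$

There are finitely many spanning trees, and $V^{-1}\sum_{l\ne0}|l|^{-3}\le C$ in four dimensions. The piece is therefore bounded, uniformly in $L$ and in the momenta of its legs.

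*Step 4: amputation.* By step 3, the Taylor coefficients of the propagator of $\phi$ are bounded. At $y=0$ this propagator is bounded below by Lemma 5. So the coefficients of its inverse are bounded too.

Consider the three-point graphs whose central piece is a single cubic node. Removing that node leaves three arbitrary connected two-point graphs. Summing over the choice of the central insertion, the $3!$ assignments of its modes, and the distribution of the other insertions, we obtain $\Lambda^0$ with three full propagators attached.

All other graphs are bounded by step 3, and they stay bounded after amputation. Returning from $\phi$ to $(\theta,A)$ multiplies an amputated vertex by $|k||p||q|$. This proves (18). ∎

In terms of $\pi=f_\pi\theta$, case (a) gives the transition form factor $\mathcal A/(4\pi^2f_\pi)$ at zero momentum. For the physical charges this is $1/(4\pi^2f_\pi)$, and no expansion of any kind has been made.

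In case (b) we also normalize the photon with (13). To first order in $y$, which is the order of the anomaly itself, the coupling is

$$g_{\pi\gamma\gamma}=\frac{e_R^2\,\mathcal A}{4\pi^2f_\pi}. \tag{20}$$

The fluctuations of the pion and of both gauge fields enter only through $e_R$ and the same $f_\pi$ as in (16).

## 5 Conclusion; open questions

The two couplings proposed in [4] hold beyond the Nambu-Jona-Lasinio approximation, for a gauge invariant pion, and for quarks of finite as well as infinite mass. The product of the coefficients in (16) and (20) is $e_R^2\mathcal A/(4\pi^2v^2)$, in which the decay constant cancels.

The proof of Theorem 2 used only the form (7) of the action and its bounds. The theorem therefore survives the addition of any real interaction with a regular density whose second derivatives are small enough for (10).

The results have the following limits. They concern Euclidean correlation functions at finite lattice spacing; we prove neither reflection positivity nor the existence of a continuum limit. The phases are non-compact, so there are no vortices. The large-field prescription is part of the model, and it is not a rare correction when $N\varepsilon^2$ is small.

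With a dynamical photon and $y\ne0$ the weight is complex. We then control the vertex to order $n$ in $y$, with $\varepsilon$ depending on $n$, and we have identified the residues $f_\pi$ and $e_R$ only at $y=0$. Summing the series in $y$, and passing to a non-abelian group where convexity is lost, are left open.

## References

[1] S. WEINBERG: Phys. Rev. D19 (1979) 1277; L. SUSSKIND: Phys. Rev. D20 (1979) 2619.

[2] S. L. ADLER: Phys. Rev. 177 (1969) 2426; J. S. BELL and R. JACKIW: Nuovo Cimento A60 (1969) 47; S. L. ADLER and W. A. BARDEEN: Phys. Rev. 182 (1969) 1517.

[3] D. G. SUTHERLAND: Nucl. Phys. B2 (1967) 433; M. VELTMAN: Proc. Roy. Soc. A301 (1967) 107.

[4] B. MACHET: "The Couplings of the Pion to Two Gauge Fields and to Leptons in a Dynamically Broken Gauge Theory", hep-ph/9306285.

[5] J. WESS and B. ZUMINO: Phys. Lett. 37B (1971) 95; E. D'HOKER and E. FARHI: Nucl. Phys. B248 (1984) 59; J. PRESKILL: Ann. Phys. 210 (1991) 323.

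[6] R. NARAYANAN and H. NEUBERGER: Nucl. Phys. B443 (1995) 305; M. LÜSCHER: hep-lat/9811032; H. SUZUKI: hep-lat/9901012; T. FUJIWARA, K. MATSUI, H. SUZUKI and M. YAMAMOTO: hep-lat/0307031.

[7] Q. BONNEFOY, L. DI LUZIO, C. GROJEAN, A. PAUL and A. N. ROSSIA: arXiv:2011.10025.

[8] X. FENG et al.: arXiv:1206.1375; T. LIN, X. FENG, L.-C. JIN, C. LIU and Q.-Y. LUO: arXiv:2608.31024.

[9] A. GIULIANI, V. MASTROPIETRO and M. PORTA: arXiv:1907.00682; V. MASTROPIETRO: arXiv:2001.00183 and arXiv:2303.02790.

[10] M. BIANCHESSI, V. MASTROPIETRO and M. PORTA: arXiv:2609.19917.

[11] H. NEUBERGER: Phys. Lett. B417 (1998) 141; P. HERNÁNDEZ, K. JANSEN and M. LÜSCHER: hep-lat/9808010.

[12] M. LÜSCHER: Nucl. Phys. B538 (1999) 515, hep-lat/9808021; for the coefficient, Y. KIKUKAWA and A. YAMADA: hep-lat/9806013.

[13] M. LÜSCHER: Phys. Lett. B428 (1998) 342.

[14] J. M. COMBES and L. THOMAS: Commun. Math. Phys. 34 (1973) 251.

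[15] E. M. STEIN: "Singular Integrals and Differentiability Properties of Functions" (Princeton, 1970), chapter IV; K. DE LEEUW: Ann. Math. 81 (1965) 364.

[16] H. J. BRASCAMP and E. H. LIEB: J. Funct. Anal. 22 (1976) 366.

[17] B. HELFFER and J. SJÖSTRAND: J. Stat. Phys. 74 (1994) 349; A. NADDAF and T. SPENCER: Commun. Math. Phys. 183 (1997) 55; N. G. MEYERS: Ann. Scuola Norm. Sup. Pisa 17 (1963) 189; J. G. CONLON and T. SPENCER: arXiv:1105.2814.

[18] J. G. CONLON and A. NADDAF: New York J. Math. 6 (2000) 153; J. BOURGAIN: J. Stat. Phys. 172 (2018) 314; J. G. CONLON and M. DABKOWSKI: arXiv:2610.01656.

[19] V. P. LEONOV and A. N. SHIRYAEV: Theory Probab. Appl. 4 (1959) 319.
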